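\documentclass[12pt]{article}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{problem}{Problem}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\dd}{\,\mathrm{d}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cJ}{\mathcal{J}}
\newcommand{\cY}{\mathcal{Y}}

\begin{document}

\title{Retrieval of acoustic sources from phaseless data without reference sources: uniqueness and sharp stability}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the recovery of an acoustic source from the modulus of its near field at multiple frequencies. Existing methods resolve the ambiguity of these data by adding known reference sources. We prove that uniqueness needs no reference. In two and three dimensions, and in any known lossless medium, the modulus on a small patch of a sphere and a small band of frequencies determines a real source up to its sign. In the plane a single receiver already determines the phase, even if the medium is unknown. For the homogeneous plane we give an explicit phase retrieval formula, characterize all sets of receivers that determine the source, and find all ambiguities of complex sources with nonzero mean. We also determine the modulus of continuity of the inverse problem up to constants, uniformly in the bandwidth. It remains logarithmic even for infinite bandwidth.
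\end{abstract}

\section{Introduction}

Finding a source from the waves that it emits is a basic task in acoustic tomography, noise diagnostics and medical imaging. One frequency is not enough, because some sources do not radiate \cite{BC77}. For multi-frequency data with phase the theory is well developed. The source is unique \cite{ACTV12, EV09}, the stability improves from logarithmic to Lipschitz as the bandwidth grows \cite{BLT10, CIL16}, and there are direct algorithms such as the Fourier method \cite{ZG15}.

Much less is known when the receivers record only the modulus of the field. Bao, Lin and Triki \cite{BLT11} treated such data numerically. Zhang, Guo, Li and Liu \cite{ZGLL18} observed that the sources $S$ and $-S$ cannot be told apart, and therefore changed the experiment. They switch on known point sources beside the unknown one and compute the phase from the interference. Reference sources have since been used for far-field data \cite{CGZ24, JLZ18, ZGSW20}. These works leave open what the original data determine when nothing is added, and we know of no general uniqueness or stability theorem for that question. It is the subject of this paper.

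The model is as follows. Let $d\in\{2,3\}$, $V_0=(-a,a)^d$, $B_R=\{|x|<R\}\supset\overline{V_0}$ and $\Gamma_R=\partial B_R$. A \emph{source} is a function $S\in L^2(\R^d)$ supported in $\overline{V_0}$. A \emph{medium} is a real function $n\in L^\infty(\R^d)$ with $\operatorname{ess\,inf} n>0$ and $n=1$ outside $V_0$. For each $k>0$ there is a unique $u(\cdot,k)\in H^2_{\rm loc}(\R^d)$ with
\begin{equation}\label{model}
\Delta u+k^2nu=S\quad\text{in }\R^d,\qquad
\partial_ru-\ii ku=o\big(r^{(1-d)/2}\big),\quad r=|x|\to\infty ;
\end{equation}
see \cite{CK}. The setting of \cite{ZGLL18} is $d=2$, $n=1$.

\begin{problem}[Phaseless inverse source problem without references]\label{prob}
Given a set $\Gamma$ of receivers and a set $\K$ of wavenumbers, determine $S$, up to a constant factor of modulus one, from $\{|u(x,k)|: x\in\Gamma,\ k\in\K\}$.
\end{problem}

One might expect many ambiguities besides the sign. For $n=1$ and $R\to\infty$ the data become the modulus of the Fourier transform of $S$. This modulus is unchanged by translations, by point reflection, and by the reflection of any real convolution factor. We show that for real sources all these ambiguities disappear at every finite distance. Our results are the following.
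\begin{enumerate}
\item[(a)] For $d=2,3$ and any known medium, an arbitrarily small patch of $\Gamma_R$ and an arbitrarily small band of wavenumbers determine a real source up to its sign (Theorem \ref{thm:unique}).
\item[(b)] For $d=2$ and a real source, the modulus at one point determines the field at that point up to its sign, with no knowledge of the medium (Theorem \ref{thm:point}). If $n=1$, then $u^2$ is an explicit \emph{linear} function of the intensity $|u|^2$ (Theorem \ref{thm:formula}).
\item[(c)] For $d=2$ and $n=1$ we find all sets $\Gamma$ that determine real sources (Theorem \ref{thm:sets}), and all ambiguities of complex sources with nonzero mean (Theorem \ref{thm:complex}).
\item[(d)] For $d=2$ and $n=1$, let the source be real and bounded in $H^s$, and let the data on the band $[1,K]$ have error $e^{-E}$. Then the worst $L^2$ error is comparable to
\[
\left(\frac{E}{\ln(e+E/K)}\right)^{-s},
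\]
uniformly in $2\le K\le\infty$ (Theorem \ref{thm:stab}). Exact data at the finitely many wavenumbers $\K_N$ used in \cite{ZGLL18} determine the source with error $O(N^{-2s+\eta})$ for every $\eta>0$ (Theorem \ref{thm:finite}).
\end{enumerate}
Thus the reference sources of \cite{ZGLL18} are unnecessary for uniqueness. On the other hand, by (d), no bandwidth can replace them if better than logarithmic stability is wanted on a Sobolev ball.

The main observation is that the field of a real source becomes real, to leading order, as $k\to0$, however high its order of vanishing may be. We combine this with several known ideas. Writing $|u_1|^2-|u_2|^2$ in terms of $u_1\pm u_2$ is standard in real phase retrieval \cite{BCE06}. Klibanov \cite{Kli14} used analytic continuation in $k$ to recover coefficients from phaseless data generated by known sources. Low frequency expansions are used for passive data with phase in \cite{KU25, LU15}. The ambiguity in Theorem \ref{thm:complex} is a form of the classical flipping of zeros \cite{Aku56}. Our unstable examples follow the principle that two nearly separated components have an almost invisible relative sign \cite{AG17, CCD16}. Theorem \ref{thm:sets} relies on the theorem of Agranovsky and Quinto \cite{AQ96}.

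Section \ref{sec:phase} treats phase retrieval at one receiver. Uniqueness is proved in Section \ref{sec:unique} and stability in Section \ref{sec:stab}. Section \ref{sec:examples} gives examples that show the role of the hypotheses, and Section \ref{sec:conclusion} lists what remains open.

\section{Low frequency expansion and phase retrieval formula}\label{sec:phase}

We first fix the notation. In Sections \ref{sec:phase} and \ref{sec:unique}, $\K$ is any set of wavenumbers with an accumulation point in $(0,\infty)$. The facts on Bessel functions that we use are in \cite{Watson}.

Put $z=k^2$ and $q=n-1$. The radiating fundamental solution of $\Delta+k^2$ splits as
\begin{equation}\label{split}
G_k=\cA_z+t\,\cB_z .
\end{equation}
For $d=2$ we have $G_k(x)=-\frac{\ii}{4}H_0^{(1)}(k|x|)$ and
\[
t=\ln k-\frac{\ii\pi}{2},\qquad
\cA_z=\frac{Y_0(k|x|)}{4}-\frac{\ln k}{2\pi}J_0(k|x|),\qquad
\cB_z=\frac{J_0(k|x|)}{2\pi}.
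\]
For $d=3$ we have $G_k(x)=-e^{\ii k|x|}/(4\pi|x|)$ and
\[
t=\ii k,\qquad \cA_z=-\frac{\cos k|x|}{4\pi|x|},\qquad \cB_z=-\frac{\sin k|x|}{4\pi k|x|}.
\]
The power series of these functions show that $\cA_z$ and $\cB_z$ are entire in $z$, with values in $L^2_{\rm loc}(\R^d)$ and with real Taylor coefficients. We use the same letters for the convolution operators. They map $L^2(V_0)$ boundedly into $C(\overline{B_\rho})$ for every $\rho$. Problem \eqref{model} is equivalent to
\begin{equation}\label{LS}
u=G_k\sigma,\qquad \sigma=(\mathrm{Id}+zqG_k)^{-1}S .
\end{equation}
The inverse exists on $L^2(V_0)$ for each $k>0$ by the Fredholm alternative. Hence $u(x,k)$ is real analytic in $k>0$ for every $x$. It is also real analytic in $x\in\Gamma_R$. Given two fields $u_1,u_2$, we put $u_\pm=u_1\pm u_2$, so that
\begin{equation}\label{polar}
|u_1|^2-|u_2|^2=\operatorname{Re}\,(u_+\overline{u_-}).
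\end{equation}

\begin{lemma}\label{lem:low2}
Let $d=2$ and $x\in\R^2$. Let $u_1,u_2$ be the fields of two real sources in two possibly different media, and let $w(k)$ be a real linear combination of $u_1(x,k)$ and $u_2(x,k)$. Then either $w\equiv0$ on $(0,\infty)$, or there are integers $j,m\ge0$ and a real number $b\neq0$ such that
\[
w(k)=b\,k^{2j}(\ln k)^m(1+o(1)),\qquad k\to0 .
\]
\end{lemma}

\begin{proof}
Consider one field. Regard $z$ and $t$ in \eqref{split} and \eqref{LS} as independent complex variables, and call the resulting value at $x$ $U(z,t)$. For $|z|\le1$ the norm of $\cA_z+t\cB_z$ is at most $C(1+|t|)$. So the Neumann series in \eqref{LS} converges for $|z|\le c/(1+|t|)$, and $|U|\le C(1+|t|)$ there. The term of index $l$ in this series contains the factor $z^l$. Hence the coefficient of $z^j$ in $U$ is a polynomial in $t$ with real coefficients, and Cauchy's inequality bounds it by $(C(1+|t|))^{j+1}$.

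Taking the linear combination, we obtain for small $k$
\[
w(k)=\sum_{j\ge0}k^{2j}p_j\Big(\ln k-\frac{\ii\pi}{2}\Big),\qquad |p_j(t)|\le\big(C(1+|t|)\big)^{j+1},
\]
with real polynomials $p_j$. If they all vanish, then $w\equiv0$ by analyticity. Otherwise let $p_j$ be the first nonzero one, and let $bt^m$ be its leading term. The later terms add up to $O(k^{2j+2}|\ln k|^{j+2})$, which proves the claim.
\end{proof}

\begin{theorem}\label{thm:point}
Let $d=2$, and let $u_1,u_2$ be the fields of two real sources in two possibly different media. If $|u_1(x,k)|=|u_2(x,k)|$ for one point $x\in\R^2$ and all $k\in\K$, then
\[
u_1(x,\cdot)=u_2(x,\cdot)\quad\text{or}\quad u_1(x,\cdot)=-u_2(x,\cdot)\qquad\text{on }(0,\infty).
\]
\end{theorem}

\begin{proof}
By analyticity, \eqref{polar} vanishes at $x$ for all $k>0$. If neither $u_+(x,\cdot)$ nor $u_-(x,\cdot)$ vanished identically, Lemma \ref{lem:low2} would give
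\[
\operatorname{Re}\,(u_+\overline{u_-})=b_+b_-\,k^{2j_++2j_-}(\ln k)^{m_++m_-}(1+o(1)),
\]
which is nonzero for small $k$.
\end{proof}

For the rest of this section let $d=2$ and $n=1$. Then $u=\frac14(\cY-\ii\cJ)$, where
\[
\cJ(x,k)=\int J_0(k|x-y|)S(y)\dd y,\qquad \cY(x,k)=\int Y_0(k|x-y|)S(y)\dd y .
\]
The function $\cJ$ is even and entire in $k$, and $\cY$ is entire in $\ln k$. For real $S$ the intensity is
\[
I(x,k):=|u(x,k)|^2=\tfrac1{16}\big(\cJ^2+\cY^2\big),\qquad k>0 .
\]
It therefore extends to an entire function of $\ln k$. We write $I(x,e^{\pm\ii\pi}k)$ for its value at $\ln k\pm\ii\pi$.

\begin{theorem}\label{thm:formula}
Let $d=2$ and $n=1$, and let $S$ be real. Then
\begin{align}
u(x,k)^2&=\tfrac12\big(I(x,k)+I(x,e^{-\ii\pi}k)\big),\label{formula}\\
\cJ(x,k)^2&=4I(x,k)-2I(x,e^{\ii\pi}k)-2I(x,e^{-\ii\pi}k).\label{formulaJ}
\end{align}
\end{theorem}

\begin{proof}
Since $Y_0(e^{\pm\ii\pi}r)=Y_0(r)\pm2\ii J_0(r)$ and $J_0$ is even,
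\[
16\,I(x,e^{\pm\ii\pi}k)=\cJ^2+(\cY\pm2\ii\cJ)^2=\cY^2-3\cJ^2\pm4\ii\cJ\cY .
\]
Both identities follow from this and $16u^2=\cY^2-\cJ^2-2\ii\cJ\cY$.
\end{proof}

\begin{remark}
Formula \eqref{formula} gives a reconstruction from exact data. One continues $I$ in $\ln k$, computes $u^2$, and takes a real analytic square root on $\Gamma_R\times(0,\infty)$. This root is unique up to one global sign. The Fourier method \cite{ZG15} then gives $\pm S$.
\end{remark}

We shall also need Fourier series on $\Gamma_R$. Write $x=R(\cos\theta,\sin\theta)$, $y=|y|(\cos\phi,\sin\phi)$ and
\[
a_m(k)=\int J_m(k|y|)e^{-\ii m\phi}S(y)\dd y,\qquad m\in\mathbb{Z}.
\]
Let $\widehat S(\xi)=\int e^{-\ii\xi\cdot y}S(y)\dd y$. For real or complex $S$, the addition theorems give
\begin{gather}
\cJ=\sum_m J_m(kR)a_m(k)e^{\ii m\theta},\qquad \cY=\sum_m Y_m(kR)a_m(k)e^{\ii m\theta},\label{graf}\\
\widehat S(k\cos\psi,k\sin\psi)=\sum_m(-\ii)^ma_m(k)e^{\ii m\psi}.\label{hatS}
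\end{gather}

\section{Uniqueness of the source}\label{sec:unique}

We start with the uniqueness result for data with phase. It is known (cf.\ \cite{ACTV12, EV09}), and we include its short proof.

\begin{lemma}\label{lem:linear}
If $u(\cdot,k)=0$ on $\Gamma_R$ for all $k$ in an interval, then $S=0$.
\end{lemma}

\begin{proof}
By analyticity and uniqueness for the exterior Dirichlet problem, $u(\cdot,k)=0$ outside $B_R$ for every $k>0$. Let $-\Delta\varphi=k^2n\varphi$ in $B_R$ with $\varphi=0$ on $\Gamma_R$. Green's formula at this $k$ gives $\int S\varphi=0$. These eigenfunctions are complete in $L^2(B_R)$.
\end{proof}

The next bound concerns the Neumann functions $Y_m$ and the spherical Neumann functions $y_\ell$.

\begin{lemma}\label{lem:bessel}
There are $c,r_0>0$ such that $|Y_m(r)|\ge c/r$ and $|y_\ell(r)|\ge c/r$ for all $0<r<r_0$, $m\neq0$ and $\ell\ge0$.
\end{lemma}

\begin{proof}
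For small $r$ we have $0<-Y_0\le-Y_1$ and $-Y_1\ge c/r$. The recurrence $Y_{m+1}=\frac{2m}{r}Y_m-Y_{m-1}$ shows by induction that $-Y_m(r)$ is nondecreasing in $m\ge0$. Also $|Y_{-m}|=|Y_m|$. The same argument applies to $y_\ell$, with $-y_0=r^{-1}\cos r$ and $y_{\ell+1}=\frac{2\ell+1}{r}y_\ell-y_{\ell-1}$.
\end{proof}

In three dimensions the leading term of $u$ at a given point can be imaginary. The next lemma shows that the leading term on the whole sphere is nevertheless real.

\begin{lemma}\label{lem:low3}
Let $d=3$ and let $S\ne0$ be real. There are an integer $j\ge0$ and a real valued, real analytic function $h\not\equiv0$ on $\Gamma_R$ such that
\[
u(\cdot,k)=k^{2j}\big(h+O(k)\big)\quad\text{in }L^2(\Gamma_R),\qquad k\to0 .
\]
\end{lemma}

\begin{proof}
Let $Z_{\ell m}$ be real orthonormal spherical harmonics, and let $\hat x=x/|x|$. For $f\in L^2(V_0)$ put $f_{\ell m}=\int j_\ell(k|y|)Z_{\ell m}(\hat y)f(y)\dd y$. By the addition theorem,
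\begin{align*}
\cA_zf(x)&=k\sum y_\ell(kR)f_{\ell m}Z_{\ell m}(\hat x),&&|x|=R,\\
\cB_zf(x)&=-\sum j_\ell(k|x|)f_{\ell m}Z_{\ell m}(\hat x),&&|x|\le R .
\end{align*}
Since $|j_\ell|\le1$, Lemma \ref{lem:bessel} gives, uniformly for small $k>0$,
\begin{equation}\label{BA}
\|\cB_zf\|_{L^2(B_R)}+\|\cB_zf\|_{L^2(\Gamma_R)}\le C\|\cA_zf\|_{L^2(\Gamma_R)} .
\end{equation}

Set $\sigma_0(z)=(\mathrm{Id}+zq\cA_z)^{-1}S$ and $v(z)=\cA_z\sigma_0(z)|_{\Gamma_R}$. Both are holomorphic near $z=0$. Each Taylor coefficient of $v$ is a finite sum of functions $\int_{V_0}|x-y|^{2l-1}f(y)\dd y$ with real $f$. It is therefore real valued and real analytic on $\Gamma_R$. From \eqref{split} and \eqref{LS},
\[
\sigma-\sigma_0=-\ii k^3(\mathrm{Id}+zqG_k)^{-1}q\,\cB_z\sigma_0,\qquad
u=\cA_z\sigma_0+\ii k\cB_z\sigma_0+G_k(\sigma-\sigma_0).
\]
Hence \eqref{BA} implies
\[
\|u(\cdot,k)-v(k^2)\|_{L^2(\Gamma_R)}\le Ck\,\|v(k^2)\|_{L^2(\Gamma_R)} .
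\]
If $v$ vanished identically, so would $u$ on $\Gamma_R$ for small $k$, contrary to Lemma \ref{lem:linear}. The first nonzero term $z^jh$ of the Taylor series of $v$ has the required properties.
\end{proof}

We can now answer Problem \ref{prob} for real sources.

\begin{theorem}\label{thm:unique}
Let $\Gamma\subset\Gamma_R$ be an infinite set if $d=2$, and a set of positive surface measure if $d=3$. Let $u_1,u_2$ be the fields of real sources $S_1,S_2$ in the same medium. If $|u_1|=|u_2|$ on $\Gamma\times\K$, then $S_1=S_2$ or $S_1=-S_2$.
\end{theorem}

\begin{proof}
The functions $u_\pm$ are the fields of $S_\pm=S_1\pm S_2$.

Case (i): $d=2$. By Theorem \ref{thm:point}, at each $x\in\Gamma$ one of $u_\pm(x,\cdot)$ vanishes identically. The same sign occurs for infinitely many $x$. By analyticity on the circle, that field vanishes on $\Gamma_R$ for all $k$. Lemma \ref{lem:linear} shows that its source is zero.

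Case (ii): $d=3$. By analyticity in $k$, \eqref{polar} vanishes on $\Gamma\times(0,\infty)$. Suppose that $S_+\neq0$ and $S_-\neq0$. Lemma \ref{lem:low3} gives
\[
0=\operatorname{Re}\,(u_+\overline{u_-})=k^{2j_++2j_-}\big(h_+h_-+O(k)\big)\quad\text{in }L^1(\Gamma).
\]
So $h_+h_-=0$ almost everywhere on $\Gamma$. This is impossible, because a nonzero real analytic function on the sphere vanishes only on a null set.
\end{proof}

In the homogeneous plane we can decide exactly which sets of receivers suffice. A \emph{Coxeter system} is a union of $N\ge1$ lines through one point that divide the plane into $2N$ equal angles. Agranovsky and Quinto \cite{AQ96} proved the following. A set $\Sigma\subset\R^2$ admits a nonzero $f\in C_c(\R^2)$ with zero integral over every circle centered on $\Sigma$ if and only if $\Sigma$ lies in the union of a Coxeter system and a finite set.

\begin{theorem}\label{thm:sets}
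Let $d=2$, $n=1$ and $\Gamma\subset\R^2$. The values of $|u|$ on $\Gamma\times\K$ determine every real compactly supported $S\in L^2(\R^2)$ up to its sign if and only if $\Gamma$ is not contained in the union of two Coxeter systems and a finite set.
\end{theorem}

\begin{proof}
Suppose that $S_1\ne\pm S_2$ have the same data. By Theorem \ref{thm:point}, applied with $V_0$ large enough, $\Gamma$ is covered by the two sets $\Sigma_\pm=\{x: u_\pm(x,\cdot)\equiv0\}$. On $\Sigma_\pm$ we have $\cJ_\pm=-4\operatorname{Im}u_\pm=0$. Convolve $S_\pm$ with a radial mollifier $\chi$. The result is continuous, compactly supported and nonzero, and $\cJ_\pm$ is only multiplied by $\widehat\chi(k)$. Now $\cJ(x,\cdot)$ is the Hankel transform of the circular means about $x$. So these means vanish for $x\in\Sigma_\pm$, and each of $\Sigma_\pm$ lies in the union of a Coxeter system and a finite set.

Conversely, let $\Gamma\subset\Sigma_+\cup\Sigma_-$, where each of $\Sigma_\pm$ is such a union. Choose nonzero $f_\pm\in C_c(\R^2)$ whose circular means about $\Sigma_\pm$ vanish. We may take them real. The field of $f_\pm$ vanishes on $\Sigma_\pm$ because $G_k$ is radial. Hence $f_++f_-$ and $f_+-f_-$ have the same data, although they are neither equal nor opposite.
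\end{proof}

Complex sources have further ambiguities. For nonzero mean we can list them all. Write $f^*(z)=\overline{f(\bar z)}$.

\begin{theorem}\label{thm:complex}
Let $d=2$ and $n=1$, and let $\Gamma\subset\Gamma_R$ be infinite. Let $S_1,S_2$ be complex sources with $\int S_1\neq0$. Then $|u_1|=|u_2|$ on $\Gamma\times\K$ if and only if
\begin{equation}\label{flip}
\widehat S_2(\xi)=\beta(|\xi|^2)\,\widehat S_1(\xi),\qquad \xi\in\R^2,
\end{equation}
for a meromorphic function $\beta$ on $\mathbb{C}$ with $|\beta|=1$ on $\R$. Moreover, the data fail to determine $S_1$ up to a unimodular constant if and only if $S_1=(\Delta+z_0)g$ for some $z_0\notin\R$ and some $g\in H^2(\R^2)$ supported in $\overline{V_0}$.
\end{theorem}

\begin{proof}
If \eqref{flip} holds, then $u_2=\beta(k^2)u_1$ on $\Gamma_R$ by \eqref{graf} and \eqref{hatS}. So the data agree.

Conversely, let the data agree. By analyticity they agree on $\Gamma_R\times(0,\infty)$. Put $A_j=\cA_zS_j$ and $B_j=\cB_zS_j$ on $\Gamma_R$. Since $\bar t=t+\ii\pi$ for $k>0$,
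\begin{equation}\label{quad}
(A_1+tB_1)\big(A_1^*+(t+\ii\pi)B_1^*\big)=(A_2+tB_2)\big(A_2^*+(t+\ii\pi)B_2^*\big).
\end{equation}
Both sides are entire in $\ln k$. Adding $\ii\pi$ to $\ln k$ shifts $t$ and leaves $z$ fixed. So, for each $z$, \eqref{quad} holds for infinitely many $t$, and it is an identity of polynomials in $t$.

The leading coefficients give $B_1B_1^*=B_2B_2^*$. Since $B_j(x,0)=\frac1{2\pi}\int S_j$, it follows that $\int S_2\ne0$. Hence $W_j=A_j/B_j$ is bounded and real analytic on $\Gamma_R\times\{|z|<r\}$ for some $r>0$. Taking $t=-W_2$ in \eqref{quad} yields
\begin{equation}\label{alt}
(W_1-W_2)(W_1^*+\ii\pi-W_2)=0 .
\end{equation}
We have $\cA_0(x)=\frac1{2\pi}(\ln\frac{|x|}2+C_0)$, where $C_0$ is Euler's constant. The mean of $\ln|x-y|$ over $x\in\Gamma_R$ is $\ln R$ for $y\in B_R$. So both functions $W_j(\cdot,0)$ have the real mean $\ln\frac R2+C_0$. The second factor in \eqref{alt} thus has mean $\ii\pi$ at $z=0$ and is not identically zero. By analyticity, $W_1=W_2=:W$. In other words,
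\begin{equation}\label{YJ}
\cY_j=\tfrac2\pi(W+\ln k)\,\cJ_j\quad\text{on }\Gamma_R,\qquad j=1,2,
\end{equation}
for small $k>0$.

Define $\beta(k^2)=a_0^{(2)}(k)/a_0^{(1)}(k)$, where the superscript indicates the source. This is a quotient of entire functions of $z$ of order at most $1/2$, and it is regular at $z=0$. Fix a small $k>0$ and let $a_m$ be the coefficients, at this $k$, of the source $S_2-\beta(k^2)S_1$. Then $a_0=0$, and this source also satisfies \eqref{YJ}. By \eqref{graf}, Lemma \ref{lem:bessel} and $|J_m|\le1$,
\[
ck^{-2}\sum_m|a_m|^2\le\|\cY\|^2_{L^2(\Gamma_R)}\le C|\ln k|^2\|\cJ\|^2_{L^2(\Gamma_R)}\le C|\ln k|^2\sum_m|a_m|^2 .
\]
So all $a_m$ vanish when $k$ is small. By analyticity $a_m^{(2)}(k)=\beta(k^2)a_m^{(1)}(k)$ for all $m$ and $k$, which is \eqref{flip}. Then $u_2=\beta u_1$ on $\Gamma_R$, and equality of the data gives $\beta\beta^*=1$.

It remains to prove the last assertion. If $S_1=(\Delta+z_0)g$, then $S_2=(\Delta+\bar z_0)g$ satisfies \eqref{flip} with the nonconstant function $\beta(z)=(z-\bar z_0)/(z-z_0)$. Conversely, let the function $\beta$ constructed above be nonconstant. If it had no poles, it would have no zeros either, and Hadamard's factorization theorem would make it constant. So it has a pole $z_0=k_0^2$, necessarily nonreal, and we may take $\operatorname{Im}k_0>0$. Then $a_m^{(1)}(k_0)=0$ for all $m$. By the addition theorem, $g=G_{k_0}S_1$ vanishes outside $B_R$. By analyticity it vanishes outside $\overline{V_0}$, and $S_1=(\Delta+z_0)g$.
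\end{proof}

\section{Stability of source retrieval}\label{sec:stab}

In this section $d=2$, $n=1$, $s>0$, and $\Gamma\subset\Gamma_R$ is an arc, which may be the whole circle. We identify $\Gamma$ with a subset of $[0,2\pi]$. Constants $C,c>0$ depend only on $a,R,s$ and $\Gamma$, and may change from line to line. Let $\mathcal S$ be the set of real sources with $\|S\|_{H^s(\R^2)}\le1$. For $S_1,S_2\in\mathcal S$ put
\[
\delta(S_1,S_2)=\min_\pm\|S_1\pm S_2\|_{L^2},\qquad F=I_1-I_2 .
\]
When $\delta>0$, we measure the scale of the discrepancy by
\[
T=2(4/\delta)^{1/s}\ge2,\qquad\text{so that}\qquad \delta=2^{s+2}T^{-s}.
\]
The first lemma is the key estimate. For the inequalities on subharmonic functions used below, see \cite{Ransford}.

\begin{lemma}\label{lem:product}
If $\delta>0$, then for every $L\ge2$
\[
\sup_{x\in\Gamma,\ |k|\le L}\big|\cJ_1(x,k)^2-\cJ_2(x,k)^2\big|\ge\exp\big(-CT\ln(e+T/L)\big).
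\]
\end{lemma}

\begin{proof}
We have $\cJ_1^2-\cJ_2^2=\cJ_+\cJ_-$, where $\cJ_\pm$ belongs to $S_1\pm S_2$. We bound the logarithmic mean of each factor from below. Let $S$ be either of $S_1\pm S_2$, so that $\|S\|_{H^s}\le2$ and $\|S\|_{L^2}\ge\delta$.

\emph{Step 1: one large coefficient.} The frequencies $|\xi|>T$ contribute at most $4T^{-2s}\le\delta^2/4$ to $\|S\|_{L^2}^2$. By \eqref{hatS} and Plancherel's theorem,
\[
\frac1{2\pi}\int_0^T\sum_m|a_m(k)|^2\,k\dd k\ge\frac{\delta^2}{2}\ge\frac{T^{-2s}}2 .
\]
So $\sum_m|a_m(k_0)|^2\ge T^{-2s-2}$ for some $k_0\in[0,T]$. For $|m|\ge eRT$ we have
\[
|a_m(k_0)|\le C\,\frac{(RT/2)^{|m|}}{|m|!}\le C2^{-|m|}.
\]
Hence there is an index $m$ with
\begin{equation}\label{big}
|m|\le CT,\qquad |a_m(k_0)|\ge e^{-CT}.
\end{equation}

\emph{Step 2: the mean in $k$.} Let $\langle f\rangle$ denote the mean of $f$ over the circle $|k|=2T$. On the disc $|k|\le2T$ we have $|a_m|\le e^{C_1T}$, and the Poisson kernel of this disc at $k_0$ is at least $1/3$. Therefore
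\[
\ln|a_m(k_0)|-C_1T\le\tfrac13\big\langle\ln|a_m|-C_1T\big\rangle ,
\]
and \eqref{big} gives $\langle\ln|a_m|\rangle\ge-CT$. Jensen's formula and $|m|\le CT$ give
\[
\big\langle\ln|J_m(kR)|\big\rangle\ge\ln\frac{(RT)^{|m|}}{|m|!}\ge-CT .
\]
Thus the Fourier coefficient $b_m(k)=J_m(kR)a_m(k)$ of $\cJ$ in \eqref{graf} satisfies
\begin{equation}\label{meanb}
\langle\ln|b_m|\rangle\ge-CT .
\end{equation}

\emph{Step 3: the mean in $\theta$.} The kernel $J_0(k|x-y|)$ is an entire function of
\[
k^2\big(R^2+|y|^2-2R|y|\cos(\theta-\phi)\big).
\]
So $\cJ(\theta,k)$ is entire in both variables, and
\begin{equation}\label{upperJ}
|\cJ(\theta,k)|\le e^{C_2T}\qquad\text{for } 0\le\operatorname{Im}\theta\le2,\quad|k|\le4T .
\end{equation}
Fix $k$ with $|k|=2T$. The $m$th Fourier coefficient of $\cJ(\cdot+\ii,k)$ is $e^{-m}b_m(k)$. Hence $|\cJ(\theta_0,k)|\ge e^{-|m|}|b_m(k)|$ for some $\theta_0\in[0,2\pi]+\ii$. The Poisson kernel of the strip $0<\operatorname{Im}\theta<2$ at $\theta_0$ is at least $c$ on $\Gamma$. Applying the Poisson inequality to the nonpositive subharmonic function $\ln|\cJ|-C_2T$, we get
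\[
\ln|b_m(k)|-|m|-C_2T\le c\int_\Gamma\big(\ln|\cJ(\theta,k)|-C_2T\big)\dd\theta .
\]
Together with \eqref{big} and \eqref{meanb}, this gives $\big\langle\int_\Gamma\ln|\cJ|\dd\theta\big\rangle\ge-CT$.

\emph{Step 4: the product.} Add these inequalities for $\cJ_+$ and $\cJ_-$. It follows that for some $x\in\Gamma$ the function
\[
\mu(r)=\ln\max_{|k|\le r}|\cJ_+(x,k)\cJ_-(x,k)|
\]
satisfies $\mu(2T)\ge-CT$. This proves the lemma for $L\ge2T$. By \eqref{upperJ}, $\mu(4T)\le CT$, and by Hadamard's three circles theorem $\mu$ is convex in $\ln r$. So for $L<2T$,
\[
\mu(L)\ge\mu(2T)-\frac{\ln(2T/L)}{\ln2}\big(\mu(4T)-\mu(2T)\big)\ge-CT\ln(e+T/L).\qedhere
\]
\end{proof}

The phase retrieval formula transfers this bound to the data. Introduce the rectangle and the two segments
\begin{gather*}
Q=\{\zeta\in\mathbb{C}:|\operatorname{Re}\zeta|<1,\ |\operatorname{Im}\zeta|<2\pi\},\\
\Sigma_0=[-\ln2,0],\qquad\Sigma_1=\ii[-3\pi/2,3\pi/2].
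\end{gather*}

\begin{lemma}\label{lem:rect}
For $L\ge2$ and $x\in\Gamma$, the function $\zeta\mapsto F(x,Le^\zeta)$ is holomorphic in $Q$ and bounded there by $e^{CL}$. If $\delta>0$, then
\begin{equation}\label{lowerF}
\sup_{x\in\Gamma,\ \zeta\in\Sigma_1}|F(x,Le^\zeta)|\ge\exp\big(-CT\ln(e+T/L)\big).
\end{equation}
\end{lemma}

\begin{proof}
For $x\in\Gamma_R$ and $y\in V_0$ we have $c\le|x-y|\le2R$. So the upper bound follows from the power series of $J_0$ and $Y_0$. By \eqref{formulaJ}, $|\cJ_1^2-\cJ_2^2|$ is at most eight times the left side of \eqref{lowerF} on the half circle $k=Le^{\ii\varphi}$, $|\varphi|\le\pi/2$. By evenness and the maximum principle, the same holds for $|k|\le L$. Now apply Lemma \ref{lem:product}.
\end{proof}

For $2\le K\le\infty$, define the modulus of continuity of the inverse problem by
\[
\omega(\epsilon,K)=\sup\Big\{\delta(S_1,S_2):\ S_1,S_2\in\mathcal S,\ \sup_{x\in\Gamma,\ 1\le k\le K}\big||u_1|-|u_2|\big|\le\epsilon\Big\}.
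\]

\begin{theorem}\label{thm:stab}
Let $0<\epsilon\le1/e$ and $2\le K\le\infty$, and put
\[
E=\ln\frac1\epsilon,\qquad\Lambda=\frac{E}{\ln(e+E/K)} .
\]
Then
\[
c\,\Lambda^{-s}\le\omega(\epsilon,K)\le C\Lambda^{-s}.
\]
\end{theorem}

\begin{proof}
\emph{Upper bound.} Let $S_1,S_2$ be admissible in the definition of $\omega$, with $\delta>0$, and take $L=\min\{K,T\}$. Since $|u_j|\le C$ on $\Gamma_R$ for $k\ge1$, we have $|F(x,Le^\zeta)|\le C\epsilon$ for $x\in\Gamma$ and $\zeta\in\Sigma_0$. The harmonic measure of $\Sigma_0$ in $Q\setminus\Sigma_0$ is bounded below on $\Sigma_1$ by an absolute constant $\gamma>0$. So the two constants theorem gives
\[
|F(x,Le^\zeta)|\le\epsilon^\gamma e^{CL},\qquad\zeta\in\Sigma_1 .
\]
Comparing this with \eqref{lowerF} and using $L\le T$, we find
\[
E\le CT\ln(e+T/K).
\]
If $T\ge E$, then $T\ge\Lambda$. If $T<E$, the last inequality gives $E\le CT\ln(e+E/K)$. In both cases $T\ge c\Lambda$, that is, $\delta\le C\Lambda^{-s}$.

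\emph{Lower bound.} Fix a radial function $\chi\ge0$ in $C_c^\infty(B_a)$ with integral one. Put $f_1=\widehat\chi$ and $f_2=c_0|\xi|^2\widehat\chi$, with $c_0>0$ chosen so that $\max|f_2|=1$. These are real radial Schwartz functions. We have $f_1(0)=1$, $|f_1(\xi)|<1$ for $\xi\ne0$, and $f_2(0)=0$. Hence, for some $\vartheta<1$,
\begin{equation}\label{f1f2}
|f_1(\xi)f_2(\xi)|\le\min\{\vartheta,\,C|\xi|^2\}.
\end{equation}
For an integer $M\ge2$ define $P_j$ by $\widehat P_j(\xi)=f_j(\xi/M)^M$. It is a convolution of $M$ functions supported in $B_{a/M}$. So it is a real radial source supported in $B_a\subset V_0$.

On a disc of radius $c/M$ about a maximum point we have $|f_j|\ge1-1/M$. Thus $|\widehat P_j|\ge1/4$ on a disc of radius $c$, and $\|P_j\|_{L^2}\ge c$. Choose $\rho$ such that $|f_j(\xi)|\le1/2$ for $|\xi|\ge\rho$. Then
\[
\int_{|\xi|\ge\rho M}(1+|\xi|^2)^s|\widehat P_j|^2\dd\xi\le C\,4^{-M}M^{2s+2}\le C .
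\]
It follows that $\|P_j\|_{H^s}\le CM^s\|P_j\|_{L^2}$. So the normalized sources $g_j=P_j/(2\|P_j\|_{H^s})$ satisfy
\[
\|g_j\|_{L^2}\ge cM^{-s},\qquad|\widehat g_j(\xi)|\le C|f_j(\xi/M)|^M .
\]

Take $S_1=g_1+g_2$ and $S_2=g_1-g_2$. They belong to $\mathcal S$, and $\delta(S_1,S_2)\ge cM^{-s}$. A radial source has the field $-\frac\ii4H_0^{(1)}(kR)\widehat S(k)$ on $\Gamma_R$, and the $\widehat g_j$ are real. Hence, on all of $\Gamma_R$ and for $1\le k\le K$, \eqref{f1f2} gives
\begin{align*}
\big||u_1|-|u_2|\big|&\le C\min\{|\widehat g_1(k)|,|\widehat g_2(k)|\}\le C\,\big|(f_1f_2)(k/M)\big|^{M/2}\\
&\le C\exp\big(-cM\ln(e+M/K)\big).
\end{align*}

Finally, put $\lambda=\ln(e+E/K)\ge1$. Since $e+\Lambda/K\ge(e+E/K)/\lambda$, we have $\ln(e+\Lambda/K)\ge\lambda-\ln\lambda\ge\lambda/2$. So $\Lambda\ln(e+\Lambda/K)\ge E/2$. Also $E\ge1$ and $\Lambda\ge c$. Taking $M=\lceil C_3\Lambda\rceil$ with $C_3$ large enough, we make the discrepancy of the data at most $e^{-E}=\epsilon$, while $\delta\ge c\Lambda^{-s}$.
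\end{proof}

\begin{remark}
For a fixed band the rate is $(E/\ln E)^{-s}$. For all $K\ge E$, including $K=\infty$, it is $E^{-s}$. So the increasing stability known for data with phase \cite{BLT10, CIL16} stops at $K\approx E$. Stronger norms on the data do not help. In the example above the discrepancy is at most $C\vartheta^{M/2-1}|(f_1f_2)(k/M)|$ for $k\ge1$, which is exponentially small in $M$ in every polynomially weighted $L^2$ norm.
\end{remark}

The problem posed in \cite{ZGLL18} asks for an approximation of $S$ from finitely many wavenumbers. Apart from one small wavenumber, which we do not need, these are
\[
\K_N=\Big\{\frac\pi a|\ell|:\ \ell\in\mathbb{Z}^2,\ 1\le|\ell|_\infty\le N\Big\}.
\]

\begin{theorem}\label{thm:finite}
Let $S_1,S_2\in\mathcal S$ satisfy $|u_1|=|u_2|$ on $\Gamma\times\K_N$. Then, for every $\eta>0$,
\[
\delta(S_1,S_2)\le C_\eta N^{-2s+\eta},
\]
where $C_\eta$ depends only on $\eta,a,R,s$ and $\Gamma$.
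\end{theorem}

\begin{proof}
We may assume that $N$ is large and $\delta>0$. Put $L=\pi N/a$ and fix a small $\tau>0$. At least $cN^2$ lattice points satisfy $N/2\le|\ell|\le N$. An integer $p\ge1$ has $O(p^{\tau/2})$ representations as a sum of two squares \cite{HW}. So $\K_N\cap[L/2,L]$ has $\nu\ge c_\tau N^{2-\tau}$ distinct elements, and $F(x,Le^\zeta)$ has at least $\nu$ zeros on $\Sigma_0$ for each $x\in\Gamma$.

Map $Q$ conformally onto the unit disc and divide by the Blaschke factors of these zeros. Since $\Sigma_0$ and $\Sigma_1$ are compact in $Q$, each factor has modulus at most $\kappa$ on $\Sigma_1$, for an absolute constant $\kappa<1$. Hence $|F(x,Le^\zeta)|\le e^{CL}\kappa^\nu$ on $\Sigma_1$. By \eqref{lowerF},
\[
c_\tau N^{2-\tau}\le CN+CT\ln(e+T).
\]
This gives $T\ge c_\tau N^{2-2\tau}$ for large $N$. Now choose $2s\tau\le\eta$.
\end{proof}

\section{Examples}\label{sec:examples}

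In the following examples $n=1$.

\subsection{Necessity of the hypotheses}

\emph{Finite distance.} The far-field pattern is a multiple of $\widehat S(k\hat x)$ that does not depend on $S$. For real $f$ and $g$, the sources $f*g$ and $f*g(-\,\cdot)$ have far-field patterns of equal modulus at all frequencies. So Theorem \ref{thm:unique} has no far-field analogue.

\emph{Dimension.} Theorem \ref{thm:point} is false for $d=3$. In polar coordinates $(r,\hat y)$ about the receiver, take $S_h=r^{-1}f(r-h)g(\hat y)$. Here $f$ and $g$ are nonnegative bump functions, chosen so that the support lies in $V_0$ for small $h$. The field of $S_h$ at the receiver is $e^{\ii kh}$ times that of $S_0$.

\emph{Nonzero mean.} For $d=2$ and $m\ne0$, the sources $f(|x|)e^{\pm\ii m\theta}$ produce fields of equal modulus by \eqref{graf}. The quotient of their Fourier transforms is not radial. So the assumption $\int S_1\ne0$ cannot be removed from Theorem \ref{thm:complex}.

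\subsection{Sharpness for finitely many wavenumbers}

The exponent $2s$ in Theorem \ref{thm:finite} cannot be increased. Let $p=\#\K_N+1\le CN^2$. Take $p$ radial bumps with one fixed profile, supported on disjoint annuli of width $c/p$ in $\{a/2<|x|<a\}$. Some nonzero real combination $S$ of them satisfies the $p-1$ linear conditions $\widehat S(k)=0$, $k\in\K_N$. Because the supports are disjoint, $\|S\|_{H^l}\le C_lp^l\|S\|_{L^2}$ for integers $l$. By interpolation, $\|S\|_{H^s}\le Cp^s\|S\|_{L^2}$. After normalization, $S\in\mathcal S$ has the same data as the zero source, and $\|S\|_{L^2}\ge cN^{-2s}$.

\section{Conclusion}\label{sec:conclusion}

Multi-frequency near-field intensities determine a real acoustic source up to its sign, without reference sources, in two and three dimensions and in any known lossless medium. In the homogeneous plane we have also found the admissible sets of receivers, the ambiguities of complex sources with nonzero mean, and the exact order of stability. The last result shows what is lost when the references are removed.

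We have not classified the ambiguities of complex sources with zero mean. Our stability estimates cover only the homogeneous plane, because they rest on formula \eqref{formulaJ}. The sharp rates in three dimensions and in inhomogeneous media remain open.

\end{document}
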